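\documentclass[a4paper,11pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\pbeta}{Beta}
\DeclareMathOperator{\betafun}{B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\stleq}{\mathrel{\leq_{\mathrm{st}}}}
\newcommand{\cleq}{\mathrel{\leq_c}}
\newcommand{\starleq}{\mathrel{\leq_\ast}}

\title{Convex transform order of Beta distributions by supporting lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arab, Oliveira and Wiklund proved that \(\pbeta(a,b)\) precedes
\(\pbeta(a',b')\) in the convex transform order exactly when \(a \geq a'\) and
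\(b \leq b'\). We give a short proof, for all positive parameters, using only
one-variable calculus. It consists in showing that no line supporting the
quantile transformation from below can touch it twice. The characterisations of
the star-shaped order and of stochastic dominance, which were preliminary steps
in the original argument, are obtained as by-products.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Qualitative features of probability distributions, such as size, spread or
asymmetry, are often better compared through a partial order than through a
single number. Many such orders are surveyed by Shaked and
Shanthikumar~\cite{SS07}. For asymmetry the standard choice is the convex
transform order of van~Zwet~\cite{VZ64}, see also Oja~\cite{Oja81}. It regards
a distribution function \(G\) as more skewed to the right than \(F\) when the
quantile transformation \(h = G^{-1} \circ F\) is convex.

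Since \(h\) seldom has a closed form, its shape has to be studied indirectly.
One approach bounds the number of sign changes of \(F - G \circ \ell\) for
every affine function \(\ell\). Arab and Oliveira~\cite{AO19} treated the Gamma
and Weibull families in this way, and Arab, Hadjikyriakou and
Oliveira~\cite{AHO20} showed that fewer lines need to be examined once the
weaker star-shaped order is known. Conditions for such weaker orders in
situations where \(h\) is not convex were given by Arriaza, Belzunce and
Mart\'inez-Riquelme~\cite{ABM}.

The Beta family was classified by Arab, Oliveira and Wiklund~\cite{AOW21}, who
showed that \(\pbeta(a,b) \cleq \pbeta(a',b')\) if and only if \(a \geq a'\)
and \(b \leq b'\). Theirs is the only earlier proof known to us. It sets up an
algebra of sign patterns, establishes stochastic dominance, and then proves the
star-shaped order in three cases. This disposes of some of the lines \(\ell\).
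The others are handled in four lemmas, with further subcases, according to the
positions of the parameters relative to \(1\).

The purpose of this paper is to give a much shorter proof. We consider only
lines that support the graph of \(h\) from below, and show that each touches it
just once. For such a line \(F - G \circ \ell\) is non-negative, so there are
no crossings to count, and the second derivative test applies at each interior
point of contact. Two contacts are then ruled out by the observation that one
explicit rational function is either increasing or concave. No weaker order has
to be established first, and no result from the literature is needed.

Several ingredients are not new. The reduction to \(b = b'\) by reflection and
transitivity, the logarithmic derivative of the ratio of the densities of \(F\)
and \(G \circ \ell\), and the route to necessity through stochastic dominance
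all come from~\cite{AOW21}. Proving convexity by examining the contact points
of a supporting plane is the idea behind the convex envelope method of Alvarez,
Lasry and Lions~\cite{ALL97} for elliptic equations, which is related to the
concavity maximum principle of Korevaar~\cite{Kor83}. Our contribution is to
apply that idea to the quantile transformation, where, together with the
decomposition~\eqref{eq:N} below, it replaces the whole analysis of sign
patterns.

Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:main} states the
characterisation. Section~\ref{sec:consequences} records what it gives for the
probability of exceeding the mean. The complete proof occupies
Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prel}

We begin with the distributions to be compared.

\begin{definition}[Beta distribution]
For \(a, b > 0\), the distribution \(\pbeta(a,b)\) has density
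\[
  \frac{x^{a-1}(1-x)^{b-1}}{\betafun(a,b)}, \qquad 0 < x < 1,
\]
where \(\betafun(a,b)\) is the normalising constant. Its distribution function
on \([0,1]\) is denoted by \(F_{a,b}\).
\end{definition}

Each \(F_{a,b}\) is a continuous increasing bijection of \([0,1]\), smooth on
\((0,1)\). From the form of the density,
\begin{equation}\label{eq:reflect}
  1 - F_{a,b}(1-x) = F_{b,a}(x),
\end{equation}
and
\begin{equation}\label{eq:tail}
  F_{a,b}(x) \sim \frac{x^{a}}{a \betafun(a,b)}
  \quad \text{as } x \downarrow 0.
\end{equation}

We need the three orders only for distributions on the unit interval.

\begin{definition}[The orders \(\cleq\), \(\starleq\) and \(\stleq\)]
Let \(X\) and \(Y\) have distribution functions \(F\) and \(G\) that are
continuous increasing bijections of \([0,1]\), and put
\(h = G^{-1} \circ F\). We write
\begin{itemize}
\item \(X \cleq Y\) (\emph{convex transform order}) if \(h\) is convex;
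\item \(X \starleq Y\) (\emph{star-shaped order}) if
  \(h(\lambda x) \leq \lambda h(x)\) for all \(\lambda, x \in [0,1]\);
\item \(Y \stleq X\) (\emph{stochastic dominance}) if \(F \leq G\).
\end{itemize}
\end{definition}

The map \(h\) is itself a continuous increasing bijection of \([0,1]\), and
\(h(X)\) is distributed as \(Y\).

\section{Main results}
\label{sec:main}

The main theorem of~\cite{AOW21} is the equivalence of (i) and (iv) below.
Conditions (ii) and (iii) correspond to Theorems~2 and~1 of that paper, where
the characterisation of stochastic dominance is traced to Lisek~\cite{Lis78}.

\begin{theorem}\label{thm:main}
Let \(X \sim \pbeta(a,b)\) and \(Y \sim \pbeta(a',b')\), where
\(a, b, a', b' > 0\). The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(X \cleq Y\);
\item \(X \starleq Y\);
\item \(Y \stleq X\);
\item \(a \geq a'\) and \(b \leq b'\).
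\end{enumerate}
If these hold and \((a,b) \neq (a',b')\), then
\(h = F_{a',b'}^{-1} \circ F_{a,b}\) is strictly convex.
\end{theorem}

\section{Some consequences}
\label{sec:consequences}

The applications in~\cite{AOW21} depend only on the statement of the
characterisation, so they all rest equally on the present proof. We mention
one, based on van~Zwet's use of Jensen's inequality~\cite{VZ64}, in the strict
form that Theorem~\ref{thm:main} supplies.

\begin{corollary}\label{cor:mean}
For \(X_{a,b} \sim \pbeta(a,b)\), the probability
\(\mathbb{P}(X_{a,b} \geq \mathbb{E}X_{a,b})\) strictly increases with \(a\)
and strictly decreases with \(b\).
\end{corollary}

\begin{proof}
Let \(X\) and \(Y\) satisfy (iv) with \((a,b) \neq (a',b')\). As \(h\) is
strictly convex and \(X\) is not constant,
\(h(\mathbb{E}X) < \mathbb{E}h(X) = \mathbb{E}Y\). Applying \(F_{a',b'}\) gives
\(F_{a,b}(\mathbb{E}X) < F_{a',b'}(\mathbb{E}Y)\).
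\end{proof}

By symmetry this probability equals \(1/2\) when \(a = b\). In particular, we
recover the known fact that the median of \(\pbeta(a,b)\) lies strictly below
its mean when \(a < b\).

\section{Proofs}
\label{sec:proofs}

We prove the cycle of implications
(i)\(\Rightarrow\)(ii)\(\Rightarrow\)(iii)\(\Rightarrow\)(iv)\(\Rightarrow\)(i).
The last one uses a standard fact from convex analysis, whose proof is included
for completeness.

\begin{lemma}\label{lem:support}
Let \(h \colon [0,1] \to \R\) be continuous. If \(x \mapsto h(x) - cx\) has a
unique minimiser for every \(c \in \R\), then \(h\) is strictly convex.
\end{lemma}

\begin{proof}
Call the minimiser \(m(c)\). If \(c_n \to c\), every limit point of \(m(c_n)\)
minimises \(h(x) - cx\), so \(m\) is continuous. Since \(h\) is bounded,
\(m(c) \to 0\) as \(c \to -\infty\) and \(m(c) \to 1\) as \(c \to +\infty\).
Hence each \(z \in (0,1)\) equals \(m(c)\) for some \(c\), that is,
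\[
  h(x) > h(z) + c(x - z) \quad \text{for all } x \neq z.
\]
If \(z = \lambda x + (1-\lambda) y\) with \(x \neq y\) and \(0 < \lambda < 1\),
averaging this inequality at \(x\) and \(y\) gives
\(\lambda h(x) + (1-\lambda) h(y) > h(z)\).
\end{proof}

\subsection{Star-shape and stochastic dominance ordering}

\begin{proof}[Proof of Theorem~\ref{thm:main},
\textup{(i)\(\Rightarrow\)(ii)\(\Rightarrow\)(iii)\(\Rightarrow\)(iv)}]
Let \(h = F_{a',b'}^{-1} \circ F_{a,b}\). Since \(h(0) = 0\), (i) implies (ii).
Given (ii), we have \(h(x) \leq x h(1) = x\), so \(F_{a,b} \leq F_{a',b'}\),
which is (iii). By~\eqref{eq:reflect}, (iii) also says that
\(F_{b',a'} \leq F_{b,a}\). Letting \(x \downarrow 0\) in these two
inequalities and using~\eqref{eq:tail} yields \(a \geq a'\) and \(b' \geq b\).
\end{proof}

\subsection{Convex transform ordering}

The substance of the theorem is the case in which only the first parameter
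changes.

\begin{lemma}\label{lem:key}
If \(a > a' > 0\) and \(b > 0\), then \(h = F_{a',b}^{-1} \circ F_{a,b}\) is
strictly convex.
\end{lemma}

\begin{proof}
Write \(F = F_{a,b}\) and \(G = F_{a',b}\), with densities \(f\) and \(g\). By
Lemma~\ref{lem:support} it suffices to show that \(h(x) - cx\) has only one
minimiser on \([0,1]\). For \(c \leq 0\) this function is strictly increasing,
so fix \(c > 0\).

\medskip\noindent\emph{The supporting line.}
By~\eqref{eq:tail}, for small \(x > 0\) we have \(F(x) < G(cx)\), that is,
\(h(x) < cx\). The minimum value is therefore \(-cr\) for some \(r > 0\). The
line \(\ell(x) = c(x - r)\) satisfies \(\ell \leq h\), with equality exactly at
the minimisers, which we call \emph{contact points}. A contact point \(x\) is
not \(0\), so \(\ell(x) = h(x) > 0\) and \(x \in (r,1]\). Write
\(1 - \ell(x) = c(s - x)\), where \(s \geq 1\) because
\(\ell(1) \leq h(1) = 1\).

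The function \(D = F - G \circ \ell\) is continuous and non-negative on
\((r,1]\), and vanishes at the contact points. On \((r,1)\) we have
\(0 < \ell < 1\) and
\begin{equation}\label{eq:D}
  D' = c \, (g \circ \ell) \, (e^{L} - 1),
\end{equation}
where, for a constant \(C\),
\[
  L(x) = \log \frac{f(x)}{c \, g(\ell(x))}
       = (a-1) \log x - (a'-1) \log (x-r) + (b-1) \log \frac{1-x}{s-x} + C.
\]
Put \(N(x) = x(x-r) L'(x)\) and \(\kappa = (b-1)(s-1)\). Differentiation gives
\begin{equation}\label{eq:N}
  N(x) = (a - a') x - (a-1) r
         - \kappa \cdot \frac{x}{1-x} \cdot \frac{x-r}{s-x}.
\end{equation}
On \((r,1)\) both fractions are positive and have positive first and second
derivatives, so the same is true of their product. Thus \(N\) is strictly
increasing if \(\kappa \leq 0\), and strictly concave if \(\kappa > 0\).

\medskip\noindent\emph{Two contacts are impossible.}
A contact point \(x < 1\) is an interior minimum of \(D\), so \(D'(x) = 0\) and
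\(D''(x) \geq 0\). By~\eqref{eq:D}, this means that
\begin{equation}\label{eq:contact}
  L(x) = 0 \quad \text{and} \quad N(x) \geq 0.
\end{equation}
Suppose that \(x_1 < x_2\) are contact points. Then~\eqref{eq:contact} holds at
\(x_1\), and we claim that \(N > 0\) on \((x_1,x_2)\). If \(\kappa \leq 0\),
this is because \(N\) is strictly increasing. If \(\kappa > 0\), then
\(s > 1\), so \(\ell(1) < h(1)\) and \(x_2 < 1\). Hence~\eqref{eq:contact}
holds at \(x_2\) as well, and the claim follows from strict concavity.

As \(L(x_1) = 0\), the claim gives \(L > 0\) on \((x_1,x_2)\), and so
\(D' > 0\) there by~\eqref{eq:D}. This contradicts \(D(x_1) = D(x_2) = 0\).
\end{proof}

It remains to change the second parameter, which is done by reflection.

\begin{proof}[Proof of Theorem~\ref{thm:main},
\textup{(iv)\(\Rightarrow\)(i)} and strict convexity]
Factor \(h = h_2 \circ h_1\), where
\[
  h_1 = F_{a',b}^{-1} \circ F_{a,b}
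  \qquad \text{and} \qquad
  h_2 = F_{a',b'}^{-1} \circ F_{a',b}.
\]
The map \(h_1\) is the identity if \(a = a'\), and is strictly convex by
Lemma~\ref{lem:key} if \(a > a'\). The map \(h_2\) is the identity if
\(b = b'\). If \(b < b'\), Lemma~\ref{lem:key} shows that the increasing map
\(k = F_{b,a'}^{-1} \circ F_{b',a'}\) is strictly convex, so \(k^{-1}\) is
strictly concave. By~\eqref{eq:reflect} we have
\(h_2(x) = 1 - k^{-1}(1-x)\), which is therefore strictly convex.

Both factors are thus strictly increasing and convex. Their composition is
convex, and it is strictly convex unless \((a,b) = (a',b')\).
\end{proof}

\end{document}
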